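\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\intr}{int}

\begin{document}
\title[The loop class formula for the $L^q$-spectrum]{A short proof of the
loop class formula for the $L^{q}$-spectrum of a finite type measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare, Hare and Shen proved that the $L^q$-spectrum of a self-similar measure
of finite type is the least of its loop class spectra when $q\geq 0$, the
least being that of the essential class, and that the formula extends to
$q<0$ if the matrices joining different loop classes are positive. We give a
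short proof of their full theorem, which estimates packings directly and
needs one elementary lemma. We also settle their conjecture that positivity
is unnecessary: it is true when the support of the measure is an interval,
and false in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\mathbb{R}$ with compact support $K$.
A \textbf{$\delta$-packing} is a family of disjoint open balls of radius
$\delta$ centred in $K$, and the \textbf{$L^q$-spectrum} of $\mu$ is the
function
\begin{equation*}
\tau(q)=\liminf_{\delta\to0}\frac{\log P(\delta)}{\log\delta},
\qquad\text{where}\quad
P(\delta)=\sup_{\delta\text{-packings }\{B_i\}}\ \sum_i\mu(B_i)^q .
\end{equation*}
For a self-similar measure with the open set condition, the Legendre
transform of $\tau$ gives the Hausdorff dimensions of the level sets of the
local dimension of $\mu$. Overlaps can destroy this relationship, as Hu and
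Lau \cite{HL} found for the $3$-fold convolution of the Cantor measure.

Their example is of finite type in the sense of Ngai and Wang \cite{NW}. Feng
\cite{F03} described equicontractive measures of finite type by products of
non-negative matrices along the paths of a finite graph, and Hare, Hare and
Simms \cite{HHSi} extended the description to unequal contraction factors.
In \cite{HHSh}, Hare, Hare and Shen attached a spectrum $\tau_L$ to each
maximal loop class $L$ of this graph. Their main theorem
\cite[Thm.~5.1]{HHSh} states that $\tau=\min_L\tau_L=\tau_E$ for $q\geq0$,
where $E$ is the essential class, and that $\tau=\min_L\tau_L$ for $q<0$
under a positivity hypothesis.

Their proof first expresses $\tau$ through net intervals, and then through
arbitrary paths of the graph \cite[Prop.~4.3, Thm.~4.5]{HHSh}. For $q\geq0$
it identifies $\tau_E$ with the spectrum of a restriction of $\mu$
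\cite[Prop.~4.12]{HHSh} and appeals to \cite[Lemma~5.3]{F03}. For $q<0$ it
factors each path into all of its loop class pieces, makes a separate
estimate for paths that stop between two classes, and sums over the ways of
sharing a given length among the pieces. Rutar \cite[Thm.~6.15]{R} has since
obtained the formula in a more general setting, using the same factorization.

In this note we give a shorter proof. For $q<0$ we do not fix the length of
the paths, but put paths of all lengths into one series. A single cut, at the
entrance to the last loop class, proves by induction that the series
converges. Each ball of a packing is then charged to its own term of the
series, so there are no lengths to share out and no unfinished paths to
consider. For $q\geq0$ we map the packing itself into an essential net
interval. None of the intermediate formulas for $\tau$ and $\tau_E$ is
needed, and no result of \cite{HHSh} or \cite{R} is used.

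Three of the ingredients are not new. Finding a ball in a net interval by
means of its heaviest neighbour, and separating two matrices by a positive
one, are both devices used in \cite{HHSh}. Placing a small copy of $\mu$ in a
given interval is the standard way to localize $\tau$ for $q\geq 0$; compare
\cite{F03,FL}.

Section \ref{S:basic} contains the definitions and the lemma. In Section
\ref{S:loop} we show that $\tau\leq\tau_L$, and the theorem is proved in
Subsection \ref{S:main}. Subsection \ref{S:beyond} is not needed for that
proof. It concerns the conjecture, made in \cite[Section~5]{HHSh}, that
$\tau=\min_L\tau_L$ for all measures of finite type. We prove this when $K$
is an interval and give a counterexample whose support has gaps. We know of
no earlier proof of either fact.

\section{Basic Definitions and Terminology}\label{S:basic}

The constructions recalled here are those of \cite{F03,HHSi}. We write
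$a\lesssim b$ if $a\leq Cb$, and $a\asymp b$ if also $b\lesssim a$. The
constant $C$ may depend on $\mu$, on $q$ and on anything declared to be fixed.

\subsection{Iterated function systems and finite type}

Let $S_j(x)=\rho_jx+d_j$, with $0<|\rho_j|<1$, be finitely many maps of
$\mathbb{R}$ whose self-similar set $K=\bigcup_jS_j(K)$ has convex hull
$[0,1]$. Given probabilities $p_j>0$, let $\mu=\sum_jp_j\,\mu\circ S_j^{-1}$
be the associated self-similar measure. Its support is $K$ and it has no
atoms. (Otherwise the finite set of heaviest atoms would be mapped into
itself by each of the expanding maps $S_j^{-1}$. It would then consist of a
common fixed point, and $K$ would be a singleton.)

For a word $\omega=\omega_1\cdots\omega_k$, put
$S_\omega=S_{\omega_1}\circ\cdots\circ S_{\omega_k}$ and let $\rho_\omega$
and $p_\omega$ be the corresponding products. Set $\rho=\min_j|\rho_j|$. Let
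$\Lambda_n$ consist of the words $\omega$ for which $|\rho_\omega|\leq\rho^n$
and no proper prefix has this property. Iterating the identity for $\mu$
gives
\begin{equation}\label{E:ss}
\mu=\sum_{\omega\in\Lambda_n}p_\omega\,\mu\circ S_\omega^{-1},
\qquad\text{and}\qquad
\mu\geq p_\omega\,\mu\circ S_\omega^{-1}\text{ for every word }\omega.
\end{equation}
The neighbourhood type of $\omega\in\Lambda_n$ is the number
$\rho^{-n}|\rho_\omega|$ together with the set of maps
$S_\omega^{-1}\circ S_\nu$, where $\nu\in\Lambda_n$ and $S_\nu(0,1)$ meets
$S_\omega(0,1)$. We assume throughout that $\mu$ is of \textbf{finite type},
meaning that finitely many neighbourhood types occur.

\subsection{Net intervals and characteristic vectors}

The points $S_\omega(0),S_\omega(1)$, for $\omega\in\Lambda_n$, cut $[0,1]$
into closed intervals. Those whose interiors meet $K$ are the \textbf{net
intervals of level $n$}. They cover $K$, since $K$ has no isolated points.
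For $n\geq 1$, each is a \textbf{child} of the unique net interval of level
$n-1$ containing it.

A \textbf{neighbour} of a net interval $\Delta=[a,b]$ of level $n$ is a map
$f=S_\omega$, with $\omega\in\Lambda_n$, such that $f(K)$ meets
$\intr\Delta$. In that case $\Delta\subseteq f[0,1]$, so $\Delta$ has length
at most $\rho^n$. The \textbf{weight} of $f$ is
$\pi(f)=\sum\{p_\omega:\omega\in\Lambda_n,\ S_\omega=f\}$. By \eqref{E:ss}
and the absence of atoms,
\begin{equation}\label{E:local}
\mu(A)=\sum_{f\text{ a neighbour of }\Delta}\pi(f)\,\mu(f^{-1}A)
\quad\text{for Borel sets }A\subseteq\Delta .
\end{equation}

Put $\phi_\Delta(x)=a+\rho^nx$. The \textbf{characteristic vector} of
$\Delta$ records its normalized length $\rho^{-n}(b-a)$, its set of
normalized neighbours $\phi_\Delta^{-1}\circ f$, and its rank from the left
among its siblings with these same data. The normalized length and neighbours
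determine how $\Delta$ is subdivided, and hence determine the characteristic
vectors of its children. We quote from \cite{HHSi} the fact that, for a
measure of finite type, the set $\Omega$ of characteristic vectors is finite.

A \textbf{path} is a sequence in $\Omega$ in which each vector is a child of
the one before. Its length $|\sigma|$ is its number of steps, possibly zero.
If $\lambda$ starts where $\sigma$ ends, $\sigma\lambda$ denotes their
concatenation. A path is \textbf{rooted} if it starts at the vector
$\gamma_0$ of $[0,1]$. Since siblings have different vectors, the rooted
paths $\sigma$ of length $n$ correspond bijectively to the net intervals
$\Delta_\sigma$ of level $n$.

\subsection{Transition matrices}

The step from a net interval of level $n$ to one of its children carries a
matrix. The rows are indexed by the neighbours $f=S_\omega$ of the parent,
the columns by the neighbours $g$ of the child, and the $(f,g)$ entry is
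$\sum\{p_\nu:\omega\nu\in\Lambda_{n+1},\ S_{\omega\nu}=g\}$. This matrix
depends only on the two characteristic vectors. The \textbf{transition
matrix} $T(\sigma)$ is the product of these matrices along $\sigma$ (the
identity if $|\sigma|=0$). A matrix is \textbf{positive} if all its entries
are, and $\norm{\cdot}$ denotes the sum of the entries.

Each word of $\Lambda_{n+1}$ giving a neighbour of the child has exactly one
prefix in $\Lambda_n$, and this prefix gives a neighbour of the parent. Hence
transition matrices have no zero columns and, by induction, if $\sigma$ is
rooted then $T(\sigma)$ is the positive row vector of the weights of the
neighbours of $\Delta_\sigma$.

For non-negative matrices, $\norm{AC}$ lies between $\norm{C}$ times the least
column sum of $A$ and $\norm{A}\norm{C}$. Thus
\begin{equation}\label{E:prefix}
\norm{T(\alpha\lambda)}\asymp\norm{T(\lambda)}
\quad\text{for each fixed path }\alpha .
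\end{equation}
Expanding the product shows also that
\begin{equation}\label{E:pos}
\norm{ABC}\geq\bigl(\min_{i,j}B_{ij}\bigr)\norm{A}\norm{C}.
\end{equation}

\begin{lemma}\label{L:ball}
There is $r>0$ such that every net interval $\Delta_\sigma$ contains an open
ball $B_\sigma$ of radius $r\rho^{|\sigma|}$, centred in $K$, with
\begin{equation*}
\mu(B_\sigma)\asymp\mu(\Delta_\sigma)\asymp\norm{T(\sigma)} .
\end{equation*}
\end{lemma}

\begin{proof}
For each characteristic vector, with normalized length $\ell$ say, and each
of its normalized neighbours $g$, choose $y\in g(K)\cap(0,\ell)$. There are
finitely many choices to make, so there are $r,c>0$ such that in every case
$B(y,r)\subseteq(0,\ell)$ and $\mu(g^{-1}B(y,r))\geq c$.

Let $f$ be a neighbour of $\Delta=\Delta_\sigma$ of greatest weight. As the
number of neighbours is bounded, $\pi(f)\gtrsim\norm{T(\sigma)}$. Take the
point $y$ chosen for $g=\phi_\Delta^{-1}\circ f$ and put
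$B_\sigma=\phi_\Delta(B(y,r))$. By \eqref{E:local},
\begin{equation*}
c\,\pi(f)\leq\mu(B_\sigma)\leq\mu(\Delta_\sigma)\leq\norm{T(\sigma)}.\qedhere
\end{equation*}
\end{proof}

In particular, net intervals of level $n$ have length $\asymp\rho^n$.

\section{Loop class spectrum}\label{S:loop}

A \textbf{loop class} is a non-empty set $L\subseteq\Omega$ in which every
vector leads to every vector by a path of positive length within $L$. The
maximal loop classes are disjoint, and a path that leaves one never returns
to it. The \textbf{essential class} $E$ is the loop class that contains all
children of its members; it is maximal. (It is unique \cite{F09,HHSi},
although the proof does not use this.)

\begin{definition}[\cite{HHSh}]
The \textbf{$L^q$-spectrum of $\mu$ on the loop class $L$} is
\begin{equation*}
\tau_L(q)=\liminf_{n\to\infty}\frac{\log Z_L(n)}{n\log\rho},
\qquad\text{where}\quad
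Z_L(n)=\sum_{\lambda\text{ in }L,\ |\lambda|=n}\norm{T(\lambda)}^q .
\end{equation*}
\end{definition}

Thus $\tau_L(q)$ is the supremum of the $t$ for which $Z_L(n)=O(\rho^{nt})$,
just as $\tau(q)$ is the supremum of the $t$ for which
$P(\delta)=O(\delta^t)$ as $\delta\to 0$.

\begin{proposition}\label{P:upper}
We have $\tau(q)\leq\tau_L(q)$ for every loop class $L$ and every real $q$.
\end{proposition}

\begin{proof}
Fix $t<\tau(q)$, a vector $\gamma\in L$ and a rooted path $\alpha$ ending at
$\gamma$. As $\lambda$ runs over the paths of length $n$ from $\gamma$, the
balls $B_{\alpha\lambda}$ form a packing. By \eqref{E:prefix} and Lemma
\ref{L:ball},
\begin{equation*}
\sum_\lambda\norm{T(\lambda)}^q\asymp\sum_\lambda\mu(B_{\alpha\lambda})^q
\leq P(r\rho^{|\alpha|+n})=O(\rho^{nt}).
\end{equation*}
Summing over $\gamma\in L$ gives $Z_L(n)=O(\rho^{nt})$.
\end{proof}

\section{The $L^q$-spectrum of finite type measures}

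\subsection{Main Theorem}\label{S:main}

A \textbf{transition path} is a path whose two ends lie in different maximal
loop classes and whose other vectors lie in no loop class. Minima and sums
over $L$ will be taken over the maximal loop classes.

\begin{theorem}[Hare, Hare and Shen]\label{T:main}
Let $\mu$ be a self-similar measure of finite type.
\begin{enumerate}
\item If $q\geq0$, then $\tau(q)=\min_L\tau_L(q)=\tau_E(q)$.
\item If $q<0$ and every transition path has a positive transition matrix,
then $\tau(q)=\min_L\tau_L(q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $t<\tau_E(q)$ in Part (1), and $t<\min_L\tau_L(q)$ in Part (2). Let
$\{B_i\}$ be a $\delta$-packing, where $\rho^n<\delta\leq\rho^{n-1}$ and
$n\geq1$. By Proposition \ref{P:upper}, it suffices to show that
$\sum_i\mu(B_i)^q\lesssim\delta^t$.

\smallskip
Part (1). Fix a rooted path $\alpha$ ending in $E$. Since
$\intr\Delta_\alpha$ meets $K$, we can also fix a word $\omega$ with
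$S_\omega(K)\subseteq\intr\Delta_\alpha$. The net intervals
$\Delta_{\alpha\lambda}$ with $|\lambda|=n$ cover $S_\omega(K)$, and all
these paths $\lambda$ lie in $E$. The $\Delta_{\alpha\lambda}$ and the
$S_\omega(B_i)$ are two families of non-overlapping intervals of length
$\asymp\rho^n$, so a member of either family meets boundedly many members of
the other. Among the $\Delta_{\alpha\lambda}$ meeting $S_\omega(B_i)$, let
$\Delta_{\alpha\lambda_i}$ have the greatest measure. By \eqref{E:ss}, Lemma
\ref{L:ball} and \eqref{E:prefix},
\begin{equation*}
p_\omega\,\mu(B_i)\leq\mu(S_\omega(B_i\cap K))
\lesssim\mu(\Delta_{\alpha\lambda_i})\asymp\norm{T(\lambda_i)} .
\end{equation*}
Each path occurs as $\lambda_i$ boundedly often, so
$\sum_i\mu(B_i)^q\lesssim Z_E(n)\lesssim\delta^t$.

\smallskip
Part (2). Put $w(\sigma)=\rho^{-t|\sigma|}\norm{T(\sigma)}^q$. By the choice
of $t$ and the root test,
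\begin{equation}\label{E:H}
H:=\sum_L\sum_{\lambda\text{ in }L}w(\lambda)
=\sum_L\sum_{m\geq0}\rho^{-tm}Z_L(m)<\infty .
\end{equation}
For $k\geq1$, let $\Gamma_k$ be the set of rooted paths that end in a loop
class and visit exactly $k$ maximal loop classes. Let $\Gamma_0$ consist of
the trivial path $(\gamma_0)$, and put $R_k=\sum_{\sigma\in\Gamma_k}w(\sigma)$.

Given $\sigma\in\Gamma_k$ with $k\geq 1$, let $\lambda$ be the part of
$\sigma$ in its last maximal loop class. Then $\sigma=\alpha\beta\lambda$
with $\alpha\in\Gamma_{k-1}$, where $\beta$ is a transition path if $k\geq2$
and is rooted if $k=1$. Either way $T(\beta)$ is positive. Moreover, $\beta$
repeats no vector, so there are finitely many possibilities for it. Hence
\eqref{E:pos} and $q<0$ give $w(\sigma)\lesssim w(\alpha)w(\lambda)$, and
summing over $\alpha,\beta,\lambda$ yields
\begin{equation*}
R_k\lesssim HR_{k-1}.
\end{equation*}
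Since $R_0=1$ and $\Gamma_k$ is empty for $k>|\Omega|$, the sum
$R=\sum_{k\geq1}R_k$ is finite.

Each ball $B_i$ contains a net interval of level $n$, namely one containing
its centre. Extend the path of this interval in any way until it is in a loop
class. This takes at most $|\Omega|$ steps, as by then a vector has been
repeated. We obtain paths $\sigma_i\in\bigcup_{k\geq1}\Gamma_k$ with
$\Delta_{\sigma_i}\subseteq B_i$ and $\rho^{|\sigma_i|}\asymp\delta$, and they
are distinct because the balls are disjoint. As $q<0$, Lemma \ref{L:ball}
gives
\begin{equation*}
\sum_i\mu(B_i)^q\leq\sum_i\mu(\Delta_{\sigma_i})^q
\asymp\delta^t\sum_iw(\sigma_i)\leq R\,\delta^t.\qedhere
\end{equation*}
\end{proof}

\subsection{The role of the positivity hypothesis}\label{S:beyond}

When $K$ is an interval, positivity can be replaced by self-similarity. We
find one economical cover and iterate it, as in Falconer's proof \cite{Fa}
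that the Hausdorff and box dimensions of a self-similar set agree.

\begin{theorem}\label{T:interval}
If $\mu$ is of finite type and $K=[0,1]$, then $\tau(q)=\min_L\tau_L(q)$ for
every real $q$.
\end{theorem}

\begin{proof}
We may assume $q<0$. Fix $t<\min_L\tau_L(q)$ and define $w$ as above, noting
that \eqref{E:H} did not use positivity. By Proposition \ref{P:upper}, it
suffices to show that $Q(\delta)=\delta^{-t}P(\delta)$ is bounded on $(0,1]$.
Let $J$ be the greatest number of neighbours of a net interval and put
$\varepsilon=2^tJ^q$.

List the rooted paths ending in a loop class as $\alpha_1,\alpha_2,\dots$.
For each $j$, consider the extensions of $\alpha_j$ by $m_j$ steps within the
maximal loop class where it ends. By \eqref{E:prefix} and \eqref{E:H}, we can
take $m_j$ so large that $\rho^{m_j}\leq1/4$ and the sum of $w$ over these
extensions is at most $2^{-j}\varepsilon$. An infinite rooted path eventually
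stays in one maximal loop class, so it begins with one of these extensions.
The space of infinite rooted paths is compact, so a finite set $\Gamma$ of
the extensions already has this property. Thus
\begin{equation*}
\bigcup_{\sigma\in\Gamma}\Delta_\sigma=[0,1],\qquad
\sum_{\sigma\in\Gamma}w(\sigma)\leq\varepsilon,\qquad
\rho^{|\sigma|}\leq1/4\ \text{ for }\sigma\in\Gamma .
\end{equation*}

Let $\delta_0$ be the least length of these $\Delta_\sigma$, and let
$\{B_i\}$ be a $\delta$-packing with $\delta\leq\delta_0$. Take
$\sigma\in\Gamma$ and a neighbour $f$ of $\Delta_\sigma$ of greatest weight,
and put $\delta_\sigma=\delta\rho^{-|\sigma|}/2\in[2\delta,1]$. For the balls
$B_i$ centred in $\Delta_\sigma$, the sets $f^{-1}(B_i\cap\Delta_\sigma)$ are
disjoint subintervals of $[0,1]$ of length at least $2\delta_\sigma$. Because
$K=[0,1]$, they contain the balls $B_i'$ of a $\delta_\sigma$-packing. By
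\eqref{E:local}, $\mu(B_i)\geq J^{-1}\norm{T(\sigma)}\mu(B_i')$. Hence
$P(\delta)\leq J^{-q}\sum_{\sigma\in\Gamma}\norm{T(\sigma)}^qP(\delta_\sigma)$,
and so
\begin{equation*}
Q(\delta)\leq\varepsilon^{-1}\sum_{\sigma\in\Gamma}w(\sigma)Q(\delta_\sigma)
\leq\max_{\sigma\in\Gamma}Q(\delta_\sigma).
\end{equation*}
Iterating, we see that $Q$ is bounded by its supremum over $[\delta_0,1]$.
That supremum is finite, since a packing with such a radius has boundedly
many balls, each containing a net interval of one fixed level.
\end{proof}

This applies to all the examples of \cite[Section~5]{HHSh}, including the
last, where positivity fails. We now show that some hypothesis is needed. The
idea is to let one improbable map fill a sequence of gaps left by the others.

\begin{example}
Take the $43$ maps $S_j(x)=x/16+j/64$, for
\begin{equation*}
j\in\{0,\dots,12\}\cup\{18,\dots,28\}\cup\{34,35,36\}\cup\{48,\dots,60\}
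\cup\{14,15,30\},
\end{equation*}
with $p_j=p=16/673$ for $j\neq15$ and $p_{15}=p/16$. For words of equal
length, $S_\omega^{-1}\circ S_\nu$ is a translation by a multiple of $1/4$, so
$\mu$ is of finite type. Define $s$ by $p=16^{-s}$. We claim that
\begin{equation}\label{E:counter}
\tau(q)\leq qs+q<qs-1\leq\min_L\tau_L(q)\quad\text{for all }q<-1 .
\end{equation}

\emph{The support.} For $n\geq0$ consider the open intervals
\begin{equation*}
U_n=\tfrac12+16^{-n}\bigl(\tfrac18,\tfrac14\bigr),\qquad
V_n=\tfrac14+16^{-n}\bigl(\tfrac18,\tfrac14\bigr),
\end{equation*}
so that $S_{30}(U_n)=U_{n+1}$ and $S_{14}(U_n)=S_{15}(V_n)=V_{n+1}$. Define
compact sets
\begin{equation*}
X=[0,1]\setminus\bigcup_{n\geq0}U_n,\qquad
Y=X\setminus\bigcup_{n\geq1}V_n,
\end{equation*}
and write $I(a,b)=[a/64,b/64]$. Since $Y$ contains $[0,1/4]$ and $[3/4,1]$,
the set $S_j(Y)\subseteq I(j,j+4)$ contains $I(j,j+1)$ and $I(j+3,j+4)$.
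Hence the first four blocks of maps send $Y$ onto
\begin{equation*}
I(0,16)\cup I(18,32)\cup I(34,40)\cup I(48,64)\subseteq Y .
\end{equation*}
The maps $S_{14}$ and $S_{30}$ send $[0,1/2]$ into this union, and send
$Y\cap[1/2,1]$ onto the remaining pieces $Y\cap I(16,18)$ and
$Y\cap I(32,34)$. Therefore
\begin{equation}\label{E:Y}
Y=\bigcup_{j\neq15}S_j(Y),
\end{equation}
and so $Y\subseteq K$. As $V_0\subseteq Y$, we also have
$V_n\subseteq S_{15}^n(Y)\subseteq K$, and thus $X\subseteq K$. Every $S_j$
maps $X$ into itself, so $K=X$.

\emph{The bound on $\tau$.} For $n\geq1$, the interval $V_n$ meets $S_j[0,1]$
only for $j=14,15$, and $S_{14}^{-1}(V_n)=U_{n-1}$ misses $K$. Hence
$\mu(V_n)=p_{15}\,\mu(V_{n-1})$, which gives $\mu(V_n)\leq16^{-n(s+1)}$. Since
$V_n$ is a ball of radius $16^{-n-1}$ centred in $K$, we get
$P(16^{-n-1})\geq16^{-nq(s+1)}$. This proves the first inequality of
\eqref{E:counter}.

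\emph{The bound on $\tau_L$.} Let $\Delta_0\supseteq\Delta_1\supseteq\cdots$
be the net intervals along an infinite rooted path. Either every
$\intr\Delta_n$ meets $Y$, or one of them lies in a component of
$[0,1]\setminus Y$ that meets $K$, that is, in some $V_k$. In both cases
there is $k\geq0$ such that every $\intr\Delta_n$ meets $S_{15}^k(Y)$. By
\eqref{E:Y}, for $n\geq k$ the interval $\Delta_n$ has a neighbour of weight
at least $16^{-k}p^n$.

Apply this to a rooted path $\alpha\theta\theta\cdots$, where $\theta$ is any
closed path. We obtain
$\norm{T(\alpha)}\norm{T(\theta)}^m\geq16^{-k}p^{|\alpha|+m|\theta|}$ for all
large $m$, so $\norm{T(\theta)}\geq p^{|\theta|}$. A path $\lambda$ in a loop
class $L$ can be closed up in at most $|\Omega|$ further steps, and therefore
$\norm{T(\lambda)}\gtrsim p^{|\lambda|}$. There are $O(16^n)$ paths of length
$n$, because net intervals of level $n$ have length $\asymp16^{-n}$. Thus
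$Z_L(n)\lesssim16^np^{nq}=16^{-n(qs-1)}$, which proves the last inequality of
\eqref{E:counter}.
\end{example}

\subsection{Open questions}

The example suggests two questions.

\begin{enumerate}
\item Can one decide from the transition matrices whether
$\tau(q)=\min_L\tau_L(q)$ for all $q$?

\item Can $\tau_L$ be modified, taking account of the neighbours that are
lost on leaving $L$, so that the formula holds for every measure of finite
type?
\end{enumerate}

\end{document}
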